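\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\pf{{\em Proof.}\ \,}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\Pic{\operatorname{Pic}}
\def\Sym{\operatorname{Sym}}
\def\Tor{\operatorname{Tor}}
\def\Res{\operatorname*{Res}}
\def\ch{\operatorname{ch}}
\def\td{\operatorname{td}}

\begin{document}

\title[Rank functions and resolutions of points]
{Rank functions of Abel--Jacobi curves and resolutions of general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be any smooth complex projective curve of genus $g\ge2$.
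We compute the cohomological rank function of every line bundle on $C$, viewed
as a sheaf on the Jacobian.
The same formula computes the cohomology of a general twist of $\wedge^pM_L$,
where $M_L$ is the kernel bundle of any line bundle of degree $d\ge2g$.
As a consequence, we determine the graded Betti numbers that a large general
set of points adds to those of a linearly normal curve of degree $d\ge2g+1$,
and we list exactly the cases in which the Minimal Resolution Conjecture holds
for such a curve.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In [Ray82], Raynaud found semi-stable bundles on a curve $C$ such that both
$H^0$ and $H^1$ remain non-zero after a general twist.
There are two classical sources of such bundles: semi-homogeneous bundles
restricted from the Jacobian $J$, and exterior powers of the kernel bundles
$$ M_L:=\ker\bigl(H^0(C,L)\otimes\cO_C\longrightarrow L\bigr) $$
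(see [Pop99]).
We find the exact number of sections of a general twist for the first family,
when the slope is a multiple of the principal polarization $\theta$, and for
the second, when $\deg L\ge2g$.

For the first family, this number is recorded by the cohomological rank
function $x\mapsto h^0(B\langle x\theta\rangle)$ of a line bundle $B$ on
$C\subseteq J$.
Jiang and Pareschi, who introduced these functions, computed it for $B=\cO_C$
in [JP20], and Lahoz and Rojas treated genus $2$ in [LR23].
We write $t_+$ for $\max\{t,0\}$.

\begin{thm}\label{main}
Let $C$ be a smooth complex projective curve of genus $g\ge2$.

$(a)$ For every line bundle $B$ on $C$ and every rational $x\in[0,1]$,
$$ h^0(B\langle x\theta\rangle)=
\sum_{k=0}^g\bigl(\chi(B)+k\bigr)_+\binom gk x^k(1-x)^{g-k}. $$

$(b)$ Let $L$ be any line bundle of degree $d\ge2g$, and let $0\le p\le d-g$.
For a general line bundle $\xi$ of any given degree,
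$$ h^0(C,\wedge^pM_L\otimes\xi)=
\sum_{k=0}^g\bigl(\chi(\xi)-p-k\bigr)_+\binom gk\binom{d-2g}{p-k}. $$
\end{thm}

Part $(a)$ gives the function for all $x$, since adding $1$ to $x$ amounts to
adding $g$ to $\deg B$.

Part $(b)$ settles a problem on syzygies.
Let $\Gamma$ be a large general set of points on a curve $C\subseteq\bP^r$ of
degree $d$.
Musta\c{t}\u{a} showed in [Mus98] that the Betti table of $\Gamma$ consists of
the table of $C$ and two further rows.
The Minimal Resolution Conjecture for $C$ predicts that no cancellation is
possible between these two rows, which would determine them.
Farkas, Musta\c{t}\u{a} and Popa proved it for canonical curves in [FMP03].
After work of Aprodu, Farkas and Ortega [AFO17], Farkas and Larson gave an
essentially complete solution for general curves with $d\ge2r$ in [FL25].
On the other hand, [FMP03] shows that the conjecture fails for embeddings of
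large degree, and to our knowledge the true Betti numbers have remained
unknown there.
We compute them for every linearly normal curve with $d\ge2g+1$, that is, with
$d<2r$.
No generality is required of the curve or of its embedding.

\begin{thm}\label{betti}
Let $C\subseteq\bP^{d-g}$ be embedded by a complete linear series of degree
$d\ge2g+1$, and let $\Gamma\subseteq C$ be a general set of
$\gamma\ge2d+1-g$ points.
Write $\gamma=vd+1-g-e$ with $v\ge3$ and $1\le e\le d$.
Then, for all $i\ge0$,
\begin{align*}
b_{i+1,v-1}(\Gamma)&=b_{i+1,v-1}(C)+
\sum_{k=0}^g(e-i-k)_+\binom gk\binom{d-2g}{i-k},\\
b_{i,v}(\Gamma)&=\sum_{k=0}^g(i+k-e)_+\binom gk\binom{d-2g}{i-k},
\end{align*}
and $b_{i,j}(\Gamma)=b_{i,j}(C)$ for $j\ne v-1,v$.
\end{thm}

In particular, the Minimal Resolution Conjecture holds for every linearly
normal curve of degree $2g+1$, and fails for every one of degree $\ge2g+2$.
Corollary \ref{mrc} lists the values of $\gamma$ for which it fails.
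We do not treat incomplete linear series or degrees $d<2g$.

Both parts of Theorem \ref{main} come from one formula, Theorem \ref{formula}.
The sections to be counted are those of a twisted Picard sheaf $\cS$ of some
rank $n$.
Up to a line bundle, $\cS$ is the $(n-1)$-st exterior power of the dual Picard
complex.
This moves the computation of its cohomology to $C^{n-1}$, where a dimension
count shows that only $H^0$ survives.

Several ingredients have earlier sources.
Tensor powers of Picard bundles were studied through products of the curve by
Pareschi and Popa [PP03], and vanishing arguments of a similar kind appear in
work on the effective gonality conjecture (see [Rat16] and [NP24]).
The resolution of exterior powers that we use goes back to Lebelt [Leb77].
The description of $\wedge^pM_L$ on a symmetric product is Voisin's (see
[Voi02] and [EL15]).

\begin{center}
{\bf Notation}
\end{center}

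We work over $\bC$ and fix a point $x_0\in C$.
We let $J=\Pic^0(C)$, and we denote by $\cP$ the Poincar\'e bundle on
$C\times J$ which is trivial on $\{x_0\}\times J$.
Its restriction to $\{y\}\times J$ is $\cP_y\in\Pic^0(J)$.
The variety of line bundles on $J$ of class $-\theta$ is $\Pic^{-\theta}(J)$.

The projection from a product to a factor $X$ is $\pi_X$.
Pull-backs along projections are omitted, and pull-backs of $\theta$ are again
called $\theta$.
The empty set has infinite codimension, and $[z^p]f$ is the coefficient of
$z^p$ in $f$.

For $X\subseteq\bP^r$, with $S$ the coordinate ring of $\bP^r$, we set
$b_{i,j}(X)=\dim\Tor_i^S(S/I_X,\bC)_{i+j}$.

\section{A formula for the number of sections}

For a line bundle $B$ on $C$, let $\cK_B:=R\pi_{J*}(B\otimes\cP)$.
It is represented, compatibly with base change, by a complex of two vector
bundles in degrees $0$ and $1$.
By Grothendieck--Riemann--Roch (see [ACGH85, VIII.2]),
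\begin{equation}\label{chK}
\ch\cK_B=\chi(B)-\theta.
\end{equation}
Twisting $B$ by $\eta\in J$ translates $\cK_B$ by $\eta$.
Since $\theta$ is principal, $B\mapsto\det\cK_B$ is an isomorphism from each
component of $\Pic(C)$ onto $\Pic^{-\theta}(J)$.

Let $Y$ be a smooth irreducible projective variety, $u\colon Y\to J$ a
morphism, and $N$ a line bundle on $Y$.
Set $\cP_Y:=(1\times u)^*\cP$ and
\begin{gather*}
E:=\pi_{C*}(\cP_Y\otimes N),\\
V^q:=\{A\in\Pic^{-\theta}(J)\mid H^q(Y,N\otimes u^*A)\ne0\}.
\end{gather*}
Define numbers $c_0,\dots,c_g$ by
\begin{equation}\label{ck}
\sum_{k=0}^gc_kw^k=\int_Y\ch(N)\,e^{(w-1)\theta}\td(Y).
\end{equation}

\begin{thm}\label{formula}
Assume that $V^q$ has codimension $\ge q$ for every $q\ge1$.
Then, for a general line bundle $B$ of any given degree,
$$ h^0(C,E\otimes B)=\sum_{k=0}^g\bigl(\chi(B)-k\bigr)_+\,c_k. $$
If $u$ is flat and $V^q$ is empty for every $q\ge1$, this holds for all $B$.
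\end{thm}

Let $n:=\chi(B)$, let $K=[K^0\to K^1]$ be the pull-back to $Y$ of a complex
representing $\cK_B$, and let
$$ \cS:=\pi_{Y*}(B\otimes\cP_Y)=\ker(K^0\longrightarrow K^1). $$
The projection formula gives
\begin{equation}\label{H0}
H^0(C,E\otimes B)=H^0(C\times Y,B\otimes\cP_Y\otimes N)=H^0(Y,\cS\otimes N).
\end{equation}
If $n\le0$, then under either hypothesis $H^0(C,B\otimes u(z))=0$ for general
$z\in Y$.
Thus the torsion-free sheaf $\cS$ is zero, and the theorem holds.
For the rest of this section we assume $n\ge1$, and we set $m:=n-1$.

The proof takes four lemmas.
The first one isolates what we need from $B$.

\begin{lem}\label{general}
For $B$ as in Theorem $\ref{formula}$, the following hold.

$(1)$ The locus $Z\subseteq Y$ where $K^0\to K^1$ is not surjective has
codimension $\ge n+1$.

$(2)$ For every $q\ge1$, the locus
$$ Z^q:=\{(y_1,\dots,y_m)\in C^m\mid
\det\cK_B\otimes\cP_{y_1}^{-1}\otimes\dots\otimes\cP_{y_m}^{-1}\in V^q\} $$
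has codimension $\ge q$ in $C^m$.
\end{lem}

\pf
We have $Z=u^{-1}(W)$, where $W=\{\eta\in J\mid H^1(C,B\otimes\eta)\ne0\}$.
By Serre duality, $W$ is isomorphic to the locus of effective line bundles of
degree $g-1-n$.
So it has codimension $\ge n+1$.

Let $f$ be a morphism from an irreducible variety $X$ to an abelian variety,
and let $V$ be a closed subset of codimension $\ge c$ in the target.
The set of pairs $(z,a)$ with $f(z)+a\in V$ is isomorphic to $X\times V$.
Projecting to $a$, we see that the preimage of a general translate of $V$ has
codimension $\ge c$ in $X$.
As $B$ varies, $W$ runs through all its translates, and $\det\cK_B$ runs
through $\Pic^{-\theta}(J)$.
This gives $(1)$ and $(2)$ for general $B$.

If $u$ is flat and the $V^q$ are empty, both statements are clear for all $B$.
\qed

\medskip
The dual complex $K^\vee$ lies in degrees $-1$ and $0$.
Let $\cT$ be the cohomology sheaf of $(K^\vee)^{\otimes m}$ in degree $0$.
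The symmetric group acts on $\cT$, and we denote by $\cT^-$ the direct summand
on which it acts by the sign.

\begin{lem}\label{summand}
The complex $(K^\vee)^{\otimes m}$ is a resolution of $\cT$, and
$$ \cS\simeq\cT^-\otimes\det K. $$
\end{lem}

\pf
On $U:=Y\setminus Z$, the sheaf $\cS$ is locally-free of rank $n$, its
determinant is $\det K$, and $K^\vee$ is a resolution of $\cS^\vee$.
So $(K^\vee)^{\otimes m}$ is a complex of vector bundles of length $m$ which
is exact in negative degrees outside a set of codimension $\ge m+2$.
By the acyclicity lemma [PS73], it is exact in negative degrees everywhere.

Thus $\cT$ has projective dimension $\le m$.
By the Auslander--Buchsbaum formula, it has depth $\ge2$ at every point of
$Z$.
Therefore $\cT$, and with it $\cT^-$, is the push-forward of its restriction
to $U$.
The same is true of $\cS$, which is the kernel of a map of vector bundles.
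It remains to compare the two sheaves on $U$, where
$$ \cT^-\otimes\det K=\wedge^{n-1}\cS^\vee\otimes\det\cS\simeq\cS. $$
\qed

\begin{lem}\label{vanishing}
We have $H^i(Y,\cS\otimes N)=0$ for all $i>0$.
\end{lem}

\pf
By Lemma \ref{summand}, it is enough to prove the vanishing for
$\cT\otimes\det K\otimes N$.
Relative duality gives
$$ K^\vee\simeq R\pi_{Y*}(\omega_C\otimes B^{-1}\otimes\cP_Y^{-1})[1]. $$
Let $\rho_j\colon C^m\times Y\to C\times Y$ be the projection which keeps the
$j$-th copy of $C$, and consider the line bundle
$$ \cM:=N\otimes\det K\otimes
\bigotimes_{j=1}^m\rho_j^*(\omega_C\otimes B^{-1}\otimes\cP_Y^{-1}). $$
By the K\"unneth formula and Lemma \ref{summand},
$$ H^i(Y,\cT\otimes\det K\otimes N)\simeq H^{i+m}(C^m\times Y,\cM). $$

We now push $\cM$ forward to $C^m$.
Its restriction to the fiber over $(y_1,\dots,y_m)$ is
$$ N\otimes
u^*(\det\cK_B\otimes\cP_{y_1}^{-1}\otimes\dots\otimes\cP_{y_m}^{-1}). $$
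By cohomology and base change, $R^q\pi_{C^m*}\cM$ is supported on $Z^q$ for
$q\ge1$.
By Lemma \ref{general}, its support therefore has dimension $\le m-q$, and
this is trivially true for $q=0$ as well.
Hence $H^s(C^m,R^q\pi_{C^m*}\cM)=0$ whenever $s+q>m$.
The Leray spectral sequence gives $H^{i+m}(C^m\times Y,\cM)=0$ for $i>0$.
\qed

\begin{lem}\label{chern}
The Chern character of $\cS$ is
$$ \ch\cS=e^{-\theta}\cdot
[s^{n-1}]\,(1+s)^n\exp\Bigl(\frac{s\,\theta}{1+s}\Bigr). $$
\end{lem}

\pf
The sign part of $(K^\vee)^{\otimes m}$ is a resolution of $\cT^-$, and its
term in degree $-j$ is $\Sym^j(K^1)^\vee\otimes\wedge^{m-j}(K^0)^\vee$.
So $[\cT^-]=\lambda^m[K^\vee]$ in the Grothendieck group of $Y$.
By (\ref{chK}), the Adams operations satisfy $\ch\psi^l[K^\vee]=n+l\theta$.
Newton's identity then gives
\begin{align*}
\sum_{j\ge0}s^j\ch\lambda^j[K^\vee]
&=\exp\Bigl(\sum_{l\ge1}\frac{(-1)^{l-1}s^l}{l}(n+l\theta)\Bigr)\\
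&=(1+s)^n\exp\Bigl(\frac{s\,\theta}{1+s}\Bigr).
\end{align*}
Since $c_1(\det K)=-\theta$, the statement follows from Lemma \ref{summand}.
\qed

\medskip
{\em Proof $($of Theorem $\ref{formula})$.}
By (\ref{H0}) and Lemma \ref{vanishing}, the number we want is
$\chi(Y,\cS\otimes N)$.
By Riemann--Roch, Lemma \ref{chern}, and (\ref{ck}) with $w=s/(1+s)$, it is
equal to
$$ \sum_{k=0}^gc_k\cdot[s^{n-1}]\,s^k(1+s)^{n-k}. $$
The factor multiplying $c_k$ is $n-k$ if $k\le n-1$, and zero otherwise.
\qed

\section{The case of an isogeny}

We prove Theorem \ref{main}$(a)$ by taking $u$ to be multiplication by an
integer.

Let us recall the definition from [JP20].
Let $\cF$ be a bounded complex of coherent sheaves on $J$, and let $c/a$ be a
rational number with $a>0$.
Then
$$ h^i\bigl(\cF\langle\tfrac ca\theta\rangle\bigr):=
a^{-2g}\dim H^i(J,a_J^*\cF\otimes N), $$
where $a_J$ is multiplication by $a$, and $N$ is a general line bundle of
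class $ac\,\theta$.
If $\Phi$ is the Fourier--Mukai transform and $J$ is identified with its dual,
the transformation formula [JP20, Proposition 2.3] states that, for rational
$x>0$,
\begin{equation}\label{JP}
h^i(\cF\langle-x\theta\rangle)=
x^g\,h^i(\Phi(\cF)\langle x^{-1}\theta\rangle).
\end{equation}

\medskip
{\em Proof $($of Theorem $\ref{main}(a))$.}
For $x=0$ and $x=1$, the formula says that a general line bundle on $C$ has
$\chi_+$ sections.
So let $x=a/c$ with $0<a<c$.

Take $Y=J$, $u=a_J$, and any $N$ of class $ac\,\theta$.
The map $u$ is flat.
The line bundles $N\otimes u^*A$ have the ample class $(ac-a^2)\theta$, so
$V^q$ is empty for $q\ge1$.
The polynomial (\ref{ck}) is
$$ \bigl(ac+(w-1)a^2\bigr)^g=(ac)^g(1-x+xw)^g. $$
The transform of $B$ is $\cK_B$, up to pull-back by $-1_J$, which does not
change rank functions.
Moreover, $H^0(J,a_J^*\cK_B\otimes N)=H^0(C,E\otimes B)$ by (\ref{H0}).
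Since $x^ga^{-2g}=(ac)^{-g}$, formula (\ref{JP}) and Theorem \ref{formula}
give
$$ h^0(B\langle-x\theta\rangle)=
\sum_{k=0}^g\bigl(\chi(B)-k\bigr)_+\binom gk x^k(1-x)^{g-k}. $$

Finally, let $B'$ be the twist of $B$ by a theta divisor, so that
$\chi(B')=\chi(B)+g$.
Then $h^0(B\langle x\theta\rangle)=h^0(B'\langle-(1-x)\theta\rangle)$.
We apply the last formula to $B'$ and $1-x$, and replace $k$ by $g-k$.
\qed

\section{The case of a symmetric product}

We now prove Theorem \ref{main}$(b)$.
The case $p=0$ is clear, so let $1\le p\le d-g$.

Let $C_p$ be the $p$-th symmetric product of $C$, and let
$\cD\subseteq C\times C_p$ be the universal divisor.
For $y\in C$, let $X_y\subseteq C_p$ be the locus of divisors containing $y$,
and let $\eta$ be its class.
A line bundle $G$ on $C$ gives two line bundles on $C_p$: the descent $T_G$ of
$G^{\boxtimes p}$, and $N_G:=\det\pi_{C_p*}(G|_\cD)$.
They satisfy $N_{G\otimes G'}=N_G\otimes T_{G'}$ and
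$T_{\cO(y)}=\cO(X_y)$.
Their cohomology is (see [ENP20, Section 3])
\begin{align}
H^q(C_p,T_G)&=\Sym^{p-q}H^0(C,G)\otimes\wedge^qH^1(C,G),\label{T}\\
H^q(C_p,N_G)&=\wedge^{p-q}H^0(C,G)\otimes\Sym^qH^1(C,G).\label{N}
\end{align}
We shall apply Theorem \ref{formula} to
$$ Y=C_p,\qquad u(D)=\cO_C(px_0-D),\qquad N=N_{L(-x_0)}. $$
The next three lemmas identify $E$, check the hypothesis on $V^q$, and compute
the numbers $c_k$.

\begin{lem}\label{E}
We have $E\simeq\wedge^pM_L\otimes\cO_C(px_0)$.
\end{lem}

\pf
By our normalization of $\cP$, the bundle $\cP_Y$ is
$(\cO_C(px_0)\boxtimes\cO(X_{x_0}))(-\cD)$.
Therefore
$$ E=\cO_C(px_0)\otimes\pi_{C*}\bigl(N_L(-\cD)\bigr). $$
The restriction of $N_L(-\cD)$ to $\{y\}\times C_p$ is $N_{L(-y)}$, and
$H^1(C,L(-y))=0$ because $d\ge2g$.
By (\ref{N}), $\pi_{C*}(N_L(-\cD))$ is the subbundle of
$\wedge^pH^0(C,L)\otimes\cO_C$ whose fiber at $y$ is $\wedge^pH^0(C,L(-y))$.
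This subbundle is $\wedge^pM_L$.
\qed

\begin{lem}\label{GV}
Let $a:=d-g-p$.
There is an isomorphism $A\mapsto G$ from $\Pic^{-\theta}(J)$ to $\Pic^a(C)$
such that $N\otimes u^*A\simeq T_G$.
Moreover, $V^q$ has codimension $\ge q$ for every $q\ge1$.
\end{lem}

\pf
Write $A=\det\cK_B$ with $\deg B=g-1$.
Since $\chi(B)=0$, the factor $\cO(X_{x_0})$ in $\cP_Y$ does not affect the
determinant of cohomology.
Restricting $B(px_0)$ to $\cD$, we obtain $u^*A\simeq N_{B(px_0)}^{-1}$.
Hence $N\otimes u^*A\simeq T_G$, where
$$ G=L\otimes B^{-1}\otimes\cO_C(-(p+1)x_0) $$
has degree $a$.

Suppose that $H^q(C_p,T_G)\ne0$ for some $q\ge1$.
By (\ref{T}), $h^1(G)\ge q$, and either $h^0(G)>0$ or $q=p$.
If $h^0(G)=0$, then
$$ h^1(G)=g-1-a=p-(d-2g+1)<p, $$
which rules out $q=p$.
So $G$ is effective.

Let $s=\dim|G|$.
The line bundles of degree $a$ with this value of $s$ form a family of
dimension $\le a-s$, because their linear systems are disjoint subvarieties of
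$C_a$ of dimension $s$.
By Riemann--Roch, $a-s=g-h^1(G)\le g-q$.
\qed

\begin{lem}\label{coefficients}
We have $c_k=\binom gk\binom{d-2g}{p-k}$.
\end{lem}

\pf
By Lemma \ref{GV}, $c_1(N)-\theta=a\eta$.
We use Macdonald's formulas (see [Mac62] and [Tha94, Section 7]):
\begin{gather*}
\td(C_p)=\Bigl(\frac{\eta}{1-e^{-\eta}}\Bigr)^{p-g+1}
\exp\Bigl(\frac{\theta}{e^\eta-1}-\frac\theta\eta\Bigr),\\
\int_{C_p}f(\eta)\,e^{\theta h(\eta)}=
\Res_{t=0}\frac{f(t)\,(1+t\,h(t))^g}{t^{p+1}}\,dt,
\end{gather*}
where $f$ and $h$ are power series.
With the substitution $z=e^t-1$, they give
\begin{align*}
\sum_kc_kw^k
&=\Res_{t=0}\ e^{at}(1-e^{-t})^{g-p-1}\Bigl(w+\frac1{e^t-1}\Bigr)^gdt\\
&=[z^p]\,(1+z)^{a+p-g}(1+wz)^g.
\end{align*}
Since $a+p-g=d-2g$, the lemma follows.
\qed

\medskip
{\em Proof $($of Theorem $\ref{main}(b))$.}
By Lemma \ref{GV}, Theorem \ref{formula} applies to the general line bundle
$B=\xi(-px_0)$, for which $\chi(B)=\chi(\xi)-p$.
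By Lemma \ref{E}, $E\otimes B\simeq\wedge^pM_L\otimes\xi$, and Lemma
\ref{coefficients} gives the coefficients.
\qed

\medskip
The bundle $\wedge^pM_L$ has rank $\binom{d-g}p=\sum_kc_k$ and degree
$-d\binom{d-g-1}{p-1}=-\sum_k(p+k)c_k$.
So Riemann--Roch turns Theorem \ref{main}$(b)$ into
\begin{equation}\label{H1}
h^1(C,\wedge^pM_L\otimes\xi)=
\sum_{k=0}^g\bigl(p+k-\chi(\xi)\bigr)_+\binom gk\binom{d-2g}{p-k}.
\end{equation}

\begin{rem}
If $2g-1\le p\le d-3g+1$, then $u$ is a projective bundle, and $a\ge2g-1$, so
that $V^q$ is empty for $q\ge1$.
In this range, Theorem \ref{main}$(b)$ and (\ref{H1}) hold for every line
bundle $\xi$.
\end{rem}

\section{Applications}

We begin with the Betti numbers of points.

\medskip
{\em Proof $($of Theorem $\ref{betti})$.}
Let $L=\cO_C(1)$.
Since $d\ge2g+1$, the curve is projectively normal, and $H^1(C,L)=0$.
Therefore $b_{i,j}(C)=0$ for $j\ge3$, and
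$$ R:=I_\Gamma/I_C=\bigoplus_tH^0(C,L^t(-\Gamma)). $$
Set $\xi:=L^v(-\Gamma)$.
It has $\chi(\xi)=e$, and it is a general line bundle because $\gamma\ge g$.
Since $1\le e\le d$, we have $H^0(C,\xi\otimes L^{-1})=0$ and $H^1(C,\xi)=0$.

The module $R$ therefore starts in degree $v$.
The description of Koszul cohomology by kernel bundles (see [Gre84] and
[FMP03, Section 1]) gives
\begin{align*}
\Tor_i^S(R,\bC)_{i+v}&\simeq H^0(C,\wedge^iM_L\otimes\xi),\\
\Tor_{i-1}^S(R,\bC)_{i+v+t}&\simeq
H^1(C,\wedge^iM_L\otimes\xi\otimes L^t)\qquad(t\ge0).
\end{align*}
The last group vanishes for $t=1$ by (\ref{H1}), because $i+k\le d$ in every
term with non-zero binomial coefficients.
As $L$ is effective, it then vanishes for all $t\ge1$.

Now consider the sequence $0\to R\to S/I_C\to S/I_\Gamma\to0$.
The map $\Tor_i^S(R,\bC)\to\Tor_i^S(S/I_C,\bC)$ is zero, since its source lies
in degrees $\ge i+3$ and its target in degrees $\le i+2$.
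Hence
$$ b_{i,j}(\Gamma)=b_{i,j}(C)+\dim\Tor_{i-1}^S(R,\bC)_{i+j}, $$
and we conclude by Theorem \ref{main}$(b)$ and (\ref{H1}).
\qed

\medskip
For $v\ge4$, the two new rows lie below the table of $C$.
The Minimal Resolution Conjecture for $\Gamma$ is then the statement that
$b_{i+1,v-1}(\Gamma)\cdot b_{i,v}(\Gamma)=0$ for all $i$.

\begin{cor}\label{mrc}
In the situation of Theorem $\ref{betti}$, assume $v\ge4$.

$(1)$ If $d=2g+1$, the Minimal Resolution Conjecture holds for all $e$.

$(2)$ If $d=2g+2$, it fails if and only if $e$ is odd and $3\le e\le d-3$.

$(3)$ If $d\ge2g+3$, it fails if and only if $3\le e\le d-3$.
\end{cor}

\pf
The coefficient $\binom gk\binom{d-2g}{i-k}$ is positive exactly when
$0\le k\le g$ and $0\le i-k\le d-2g$.
Both Betti numbers are therefore positive if and only if $k=e-i$ satisfies
all four inequalities strictly.
Setting $l=i-k$, we see that the conjecture fails if and only if $e=2k+l$ for
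some $1\le k\le g-1$ and $1\le l\le d-2g-1$.
This gives the three cases.
\qed

\medskip
For example, for $20$ general points on any linearly normal sextic curve of
genus $2$ in $\bP^4$, the two new rows are
$$ \begin{array}{c|cccc}
b_{i,j}&i=1&i=2&i=3&i=4\\ \hline
j=3&3&6&1&0\\
j=4&0&1&6&3
\end{array} $$
whereas the conjecture predicts that the two entries equal to $1$ vanish.

We end with the case $d=2g$, where $M_L$ has slope $-2$.
The analogous statement for the canonical bundle of a non-hyperelliptic curve
is proved in [FMP03].

\begin{cor}
For every curve $C$ of genus $g\ge2$, every line bundle $L$ of degree $2g$,
and every $0\le p\le g$, the bundle $\wedge^pM_L$ has a theta divisor.
That is, $\wedge^pM_L\otimes\xi$ has no cohomology for a general line bundle
$\xi$ of degree $g-1+2p$.
\end{cor}

\pf
Only the term $k=p$ can contribute to Theorem \ref{main}$(b)$ or to
(\ref{H1}), and it vanishes because $\chi(\xi)=2p$.
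\qed

\end{document}
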